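# Efficient estimation of pure-jump SDEs with state-dependent scale and unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar SDE driven by a pure-jump Lévy process is observed at high frequency on a fixed interval. We prove local asymptotic mixed normality for a state-dependent scale coefficient, with no bound on the jump sizes. We then construct an estimator of the drift and scale parameters that does not use the law of the noise and attains the semiparametric efficiency bound. The noise need not be symmetric or locally stable. Both results rest on a proof that the whole vector of residuals is close in total variation to the vector of noise increments.

## 1. Introduction

Let $h=1/n$. We observe $x_j=X_{jh}$, $0\le j\le n$, where
$$dX_t=a(X_t,\alpha)\,dt+c(X_{t-},\gamma)\,dJ_t,\qquad X_0=x_0,\tag{1}$$
and $J$ is a Lévy process without Gaussian part. We answer two questions about $\theta=(\alpha,\gamma)$. What is the efficiency bound when $c$ depends on the state? How well can $\theta$ be estimated when the law of $J$ is unknown?

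**Known lower bounds.** Local asymptotic (mixed) normality, or LAMN, is known for stable and locally stable Lévy processes [4, 12], for stable Ornstein–Uhlenbeck models [13, 19], and for stable-type SDEs with constant $c$ [6, 9].

Clément [5] records efficiency for a general scale coefficient as an open problem, and approaches it by comparing (1) in total variation with an Euler-type scheme. For nonconstant $c$, her theorem needs symmetric locally stable noise with all jumps bounded by $1/(2\|c'\|_\infty)$. This excludes the stable process itself. Brouste, Denis and Ngô [3] prove LAMN for the scheme with symmetric stable noise, and transfer it to (1) when $c$ is constant.

**Known estimators.** The stable quasi-likelihood methods of Masuda [18] and Clément and Gloter [7, 8] require the noise to be sufficiently close to a symmetric $\beta$-stable process in small time. Kulyk and Masuda [14] obtain a rate-optimal least absolute deviation estimator of the drift that does not use $\beta$. They require the Lévy measure to be symmetric $\beta$-stable up to a perturbation of index below $\beta/2$.

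**What is new.** For a nonparametric class of noises we prove the following.

1. Equation (1) is asymptotically equivalent to its Euler-type scheme, for nonconstant $c$ and unbounded jumps (Theorem 1).
2. LAMN holds (Theorem 2). It also holds jointly for drift, scale and index when the noise is symmetric stable (Corollary 4). This answers the question in [5].
3. An explicit estimator is as efficient as an oracle that knows the law of $J$ up to scale and drift (Theorem 3). If $J$ is known to be symmetric, it estimates $\alpha$ as well as if that law were completely known.

To our knowledge, the third result is new even for constant $c$. We do not treat rough coefficients or a growing time horizon, both of which [14] allows.

**Method.** We start from the two-step idea of Masuda and Uehara [20]. They substitute residuals from a pilot fit for the unobserved increments of $J$, fit moments $\varphi$, and express the plug-in effect through $z\varphi'(z)$. We apply this at the microscopic scale of one increment. There the plug-in coefficients $E\varphi'(Y)$ and $EY\varphi'(Y)$ are the covariances of $\varphi(Y)$ with the unknown location and scale scores. Residual moments therefore determine the scores, which we feed back into the estimation of $\theta$.

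Adaptation in the sense used here is that of [1, 10]. The series estimate of the score follows Newey [21], and the pilot is a minimum-distance-from-independence estimator in the spirit of [17]. Adding one jump and varying its size is related to the lent particle method [2].

## 2. Results

### The noise

Let $J$ have Lévy measure $\nu(dz)=g(z)\,dz$, and put
$$\bar\nu(r)=\nu(|z|>r),\qquad V(r)=\int_{|z|\le r}z^2\,\nu(dz).$$
Let $b(r)$ be the drift in the Lévy–Itô decomposition in which exactly the jumps with $|z|\le r$ are compensated. We write $J\in\mathcal J$ if, for some $K\ge1$ and $\eta\in(0,1]$:

- **(J1)** $g$ is locally Lipschitz on $0<|z|\le\eta$, and $|zg'(z)|\le Kg(z)$ a.e. there.
- **(J2)** $0<K^{-1}V(r)\le r^2\bar\nu(r)\le KV(r)$ for $0<r\le\eta$.
- **(J3)** $|b(r)|\le Kr\bar\nu(r)$ for $0<r\le\eta$.

No smoothness or moment condition is imposed on the large jumps.

The class contains all non-Gaussian strictly stable processes, skewed or not, and their independent sums. It contains normal inverse Gaussian processes and the noises in the pathwise theorems of [5]. It also contains the symmetric processes with
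$$g(z)=\exp\int_{|z|}^1\frac{1+\beta(s)}s\,ds\qquad(|z|\le1),$$
where $\beta(\cdot)$ is any measurable function with values in a compact subset of $(0,2)$. These need not have a small-time scaling limit. The class excludes gamma-type noise, and drift-dominated noise such as the skewed Cauchy process.

### Residuals and noise

For coefficients $(a,c)$, let $\xi_s(x)$ solve $\dot\xi=a(\xi)$, $\xi_0=x$. Let $P_n$ be the law of the observations. As in [5], let $Q_n$ be the law of the scheme
$$x_j=\xi_h(x_{j-1})+c(x_{j-1})(J_{jh}-J_{(j-1)h}).\tag{2}$$

**Theorem 1.** *Let $J\in\mathcal J$. Let $a\in C^1$ and $0<c\in C^2$ have at most linear growth. Then $\|P_n-Q_n\|_{TV}\to0$.*

*The convergence is uniform over families in which $K$, $\eta$ and the growth bound are fixed, the functions $a',c',c'',1/c$ are uniformly bounded on compact sets, and the functions $g1_{\{|z|>\eta/4\}}$ form a relatively compact subset of $L^1$.*

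### The likelihood

From now on, $\Theta\subset\mathbb R^d$ is a product of compact convex sets for $\alpha$ and $\gamma$, and the true value $\theta_0$ is interior. The functions $a$ and $c>0$ are $C^3$ in $(x,\theta)$, and $|a|+c\le C(1+|x|)$.

Choose $q=q_n$ with $\bar\nu(q)\asymp n$, and put
$$\varepsilon_n=\sqrt n\,q,\qquad R_n=\operatorname{diag}(\varepsilon_n\mathrm{Id}_\alpha,\ n^{-1/2}\mathrm{Id}_\gamma).$$
For $\beta$-stable noise, one can take $q=n^{-1/\beta}$.

We show below that $\varepsilon_n\to0$ and that $Y=J_h/q$ is tight. Every limit law of $Y$ has a smooth density $f$, and its location-scale information is finite and positive definite:
$$I=\int\ell\ell^\top f,\qquad \ell(y)=-\big(f'(y)/f(y),\ 1+yf'(y)/f(y)\big)^\top.$$
*Statements involving $I$ are made along any subsequence on which $Y$ converges in law.* If $Y$ converges, no subsequence is needed.

Define the residuals and the $2\times d$ matrix
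$$e_j(\theta)=\frac{x_j-\xi_h(x_{j-1},\alpha)}{c(x_{j-1},\gamma)},\qquad
B(x,\theta)=\frac1{c(x,\gamma)}\begin{pmatrix}\partial_\alpha a(x,\alpha)^\top&0\\0&\partial_\gamma c(x,\gamma)^\top\end{pmatrix}.$$
Write $Y_j=e_j(\theta_0)/q$, $B(x)=B(x,\theta_0)$ and $B_t=B(X_t)$. For $u\in\mathbb R^d$ and $v\in\mathbb R^2$, let $P_n^{u,v}$ be the law of the observations with parameter $\theta_0+R_nu$ and noise
$$e^{v_2/\sqrt n}(J_t+v_1\varepsilon_nt).\tag{3}$$

**Theorem 2.** *There are functions $\ell_n:\mathbb R\to\mathbb R^2$ such that, under $P_n^{0,0}$ and for $(u_n,v_n)\to(u,v)$,*
$$\log\frac{dP_n^{u_n,v_n}}{dP_n^{0,0}}=\frac1{\sqrt n}\sum_{j=1}^n(B(x_{j-1})u+v)^\top\ell_n(Y_j)-\frac12\int_0^1(B_tu+v)^\top I(B_tu+v)\,dt+o_P(1).$$
*The first term converges $\sigma(X)$-stably to a centred mixed normal variable whose conditional variance is the integral.*

Taking $v=0$ gives LAMN for known noise, with information $\int_0^1B_t^\top IB_t\,dt$, whenever this matrix is a.s. nonsingular.

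### The estimator

We consider two models for the unknown noise.

- In the *general model*, $J$ is any member of $\mathcal J$, and we put $\Pi=\mathrm{Id}_2$.
- In the *symmetric model*, $J$ is any symmetric member of $\mathcal J$, and we put $\Pi=\operatorname{diag}(0,1)$.

A constant factor in $c$ can be absorbed into $J$. In the general model, a drift proportional to $c$ is also confounded with $J$. We therefore assume the following, almost surely, as functions of $t\in[0,1)$.

- **(I1)** None of the functions $c(X_t,\gamma)/c(X_t,\gamma_0)$ with $\gamma\ne\gamma_0$, or $w^\top\partial_\gamma\log c(X_t,\gamma_0)$ with $w\neq0$, is constant.
- **(I2)** Let $A$ be any function $a(\cdot,\alpha)-a(\cdot,\alpha_0)$ with $\alpha\neq\alpha_0$, or $w^\top\partial_\alpha a(\cdot,\alpha_0)$ with $w\ne0$. In the symmetric model, $A(X_t)\not\equiv0$. In the general model, $A(X_t)/c(X_t,\gamma)$ is nonconstant for every $\gamma$.

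For example, both conditions hold for $a=\alpha_1+\alpha_2x$ and $c=(1+\gamma x^2)^{1/2}$ with $\gamma>0$. They imply that
$$\Gamma=\int_0^1B_t^{*\top}IB_t^*\,dt,\qquad B_t^*=B_t-\Pi\int_0^1B_s\,ds,$$
is a.s. positive definite.

**Step 1: the pilot.** Put $F_k(y,\theta)=n^{-1}\sum_{j\le k}1\{e_j(\theta)\le y\}$ and
$$D_n(\theta)=\max_{k\le n}\sup_y\Big|F_k(y,\theta)-\frac knF_n(y,\theta)\Big|.$$
In the symmetric model, add $\max_k|F_k(0,\theta)-k/(2n)|$ to $D_n$. Let $\tilde\theta$ be a universally measurable minimiser over $\Theta$; the criterion takes only finitely many values.

Let $\hat q$ be the median of the $|e_j(\tilde\theta)|$, rounded up to an integer power of 2. Put $\hat Y_j=e_j(\tilde\theta)/\hat q$.

**Step 2: residual moments.** Let $\phi_i(y)$ be the positive multiple of $y^{i-1}e^{-y^2}$ for which
$$\max_{r=0,1,2}\ \sup_y\,(1+|y|)^r|\phi_i^{(r)}(y)|=1.\tag{4}$$
With $N=\lceil\log n\rceil$, let $\phi=(\phi_1,\dots,\phi_N)^\top$, and let $\phi^\sharp(y)=(\phi'(y),\,y\phi'(y))$, an $N\times2$ matrix.

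Let $\hat\Sigma$ be the empirical covariance of $\phi$, and $\hat G$ the empirical mean of $\phi^\sharp$, over the sample $\{\hat Y_j\}$. In the symmetric model, use the sample $\{\pm\hat Y_j\}$. Put
$$\hat\Omega=(\hat\Sigma+N^{-1}\mathrm{Id})^{-1}\hat G,\qquad\hat I=\hat\Omega^\top\hat G,\qquad \hat B_j=B(x_{j-1},\tilde\theta)-\frac{\Pi}{n}\sum_iB(x_{i-1},\tilde\theta),$$
$$\hat\Gamma=\frac1n\sum_j\hat B_j^\top\hat I\hat B_j,\qquad\hat\Delta=\frac1{\sqrt n}\sum_j\hat B_j^\top\hat\Omega^\top\phi(\hat Y_j).$$
Let $\hat R$ be $R_n$ with $\hat q$ in place of $q$. The estimator is
$$\hat\theta=\tilde\theta+\hat R\,\hat\Gamma^{-1}\hat\Delta,$$
with $\hat\theta=\tilde\theta$ if this expression is undefined.

**Theorem 3.** *In either model, assume (I1) and (I2). Let $Z$ be a standard normal vector independent of $X$.*

*(a) $R_n^{-1}(\hat\theta-\theta_0)$ converges stably to $\Gamma^{-1/2}Z$. Along the full sequence,*
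$$(\hat\theta-\theta_0)^\top\hat R^{-1}\hat\Gamma\hat R^{-1}(\hat\theta-\theta_0)\Rightarrow\chi^2_d.$$

*(b) Let $\mathcal L\ge0$ be bounded and continuous, with convex symmetric sublevel sets. Every sequence of estimators $T_n$ satisfies*
$$\lim_{r\to\infty}\liminf_n\sup_{|u|+|v|\le r,\ v=\Pi v}E_n^{u,v}\mathcal L\big(R_n^{-1}(T_n-\theta_0)-u\big)\ \ge\ E\mathcal L(\Gamma^{-1/2}Z),$$
*and $\hat\theta$ attains equality.*

*(c) The noises (3) in (b) can be replaced by members of the model, at a cost of $o(1)$ in total variation. Thus (b) is the semiparametric bound.*

In the symmetric model, $I$ is diagonal. The $\alpha$-block of $\Gamma$ is then the same as for completely known noise.

**Corollary 4.** *Let $J^\beta$ be symmetric stable with exponent $|\cdot|^\beta$, and let $f_\beta$ be the density of $J_1^\beta$. Take $J=J^{\beta_0}$ with $\beta_0\in(0,2)$, and $q=n^{-1/\beta_0}$. Replace (3) by $e^{\sigma_n}J^{\beta_n}$, where*
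$$\sqrt n(\beta_n-\beta_0)\to w,\qquad\sqrt n\{\sigma_n+(\beta_0^{-1}-\beta_n^{-1})\log n\}\to v_2.$$
*Then Theorem 2 holds with $v_1=0$ and the following changes. Append $w$ to $Bu+v$, append $\partial_\beta\log f_{\beta}|_{\beta_0}$ to $\ell_n=\ell$, and let $I$ be the covariance of this extended score.*

If $c$ has a free multiplicative constant $e^\sigma$, this is LAMN with a nondiagonal rate. Otherwise, take $\sigma_n=0$ and $\beta_n=\beta_0+\beta_0^2v_2/(\sqrt n\log n)$. These are the two regimes of [8]. In the second, $w=0$, and the efficient information for $\theta$ is the matrix $\Gamma$ of the symmetric model. So not knowing the entire symmetric Lévy measure costs no more than not knowing the stable index.

## 3. Preliminaries

Throughout, $n$ is large, and $C$ denotes a constant that may change from line to line.

**Localisation.** Given $\epsilon>0$, the process $X$ stays in some interval $[-r,r]$ with probability at least $1-\epsilon$, uniformly over the families considered. To see this, discard the very large jumps and use linear growth. Modify the coefficients outside $[-r-1,r+1]$ so that they, their assumed derivatives, and $1/c$ are bounded.

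Suppose Theorem 1 holds for the modified coefficients. Then the modified scheme stays in $[-r,r]$ with probability at least $1-\epsilon-o(1)$, and on that event it agrees with the original scheme. Hence $\|P_n-Q_n\|_{TV}\le2\epsilon+o(1)$ for the original coefficients. Our statistics, and the likelihood ratios of the scheme, are also unchanged on that event.

We therefore assume these global bounds. Conditions (I1) and (I2) are used only pathwise, on the event that $X$ stays in $[-r,r]$.

**The size of the noise.** Put $\Psi(r)=\int\min(1,z^2/r^2)\,\nu(dz)$. For the path of $J$ on $[0,h]$, put
$$M=\max_{s\le h}|\Delta J_s|,\qquad W=\sup_{s\le h}|J_s|+\Big(\sum_{s\le h}(\Delta J_s)^2\Big)^{1/2},\qquad\Xi=W/M\ge1.$$

**Lemma 5.** *With $\kappa=2/(1+K)$,*
$$(r'/r)^\kappa\le\Psi(r)/\Psi(r')\le(r'/r)^{2-\kappa}\qquad(0<r\le r'\le\eta).\tag{5}$$
*Consequently $q\ge n^{-C}$, and $\varepsilon_n=O(n^{-\delta})$ for some $\delta>0$. Moreover, $W/q$ is tight, and $q/M$, $\Xi$ and $h\Psi(M)$ are bounded in every $L^p$, $p<\infty$.*

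*Proof.* We have $\Psi=\bar\nu+V/r^2$ and $\Psi'=-2V/r^3$. By (J2), $-r\Psi'/\Psi\in[\kappa,2-\kappa]$, which gives (5). Also $\Psi\asymp\bar\nu\asymp V/r^2$ on $(0,\eta]$. Hence $\Psi(q)\asymp n$, and (5) gives $C^{-1}n^{-1/\kappa}\le q\le Cn^{-1/(2-\kappa)}$.

For $s\le1$,
$$P(M\le sq)=e^{-h\bar\nu(sq)}\le e^{-s^{-\kappa}/C}.$$
This bounds all moments of $q/M$, and hence those of $h\Psi(M)\le C\max(1,q^2/M^2)$.

Splitting the jumps at $q$ gives
$$W\le h|b(q)|+W'+2N'M.$$
Here $N'$ is Poisson with bounded mean, and $W'$ is the functional $W$ of the compensated small jumps. By (J3), $h|b(q)|\le Cq$. After division by $q$, the small-jump martingale has jumps bounded by 1 and variance $hV(q)/q^2\le C$. So $W'/q$ has bounded moments of all orders, and Hölder's inequality bounds those of $\Xi$.

Finally, $P(M>sq)\le Cs^{-\kappa}+Ch$ for $s\ge1$. Thus $W/q=\Xi M/q$ is tight. ∎

If we take $\bar\nu(q)=n$, the moment bounds, the tightness and the upper bound on $q$ are uniform over the families in Theorem 1.

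**Selecting one jump.** Let $S=\sum_{s\le h}(\Delta J_s)^6$, and set
$$\pi_S(z)=\frac{z^6}{z^6+S},\qquad m_S=g\,\pi_S.$$
The weights $(\Delta J_s)^6/S$ sum to one. The Mecke formula [15, Theorem 4.1] states that a Poisson process $\mathcal N$ with intensity $\lambda$ satisfies $E\sum_{p\in\mathcal N}F(p,\mathcal N)=\int EF(p,\mathcal N+\delta_p)\,\lambda(dp)$ for $F\ge0$. For a nonnegative path functional $F$, it gives
$$EF(J)=E\int_0^h\!\!\int F(J+z1_{[t,h]})\,m_S(z)\,dz\,dt.\tag{6}$$
Since $\pi_S(z)\le\min(1,z^6/M^6)$, we also have
$$\int|z|^{-p}m_S(z)\,dz\le M^{-p}\Psi(M)\qquad(0\le p\le4).\tag{7}$$

## 4. Proof of Theorem 1

Start the equation at $x$, and let $e=(X_h-\xi_h(x))/c(x)$. We first write $e$ as a deterministic functional of the noise path.

Put $\Lambda(y)=\int_0^ydz/c(z)$, $U=\Lambda(X)$ and $\tilde a=(a/c)\circ\Lambda^{-1}$. With $\omega=J$, Itô's formula gives
$$U_s=\Lambda(x)+\omega_s+\int_0^s\tilde a(U_r)\,dr+\sum_{r\le s}k(U_{r-},\Delta\omega_r),\tag{8}$$
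where
$$k(\Lambda(y),z)=\int_0^z\Big(\frac{c(y)}{c(y+c(y)r)}-1\Big)dr.$$
The integrand and its $y$-derivative are $O(|r|)$. Hence $|k(u,z)|+|\partial_uk(u,z)|\le Cz^2$.

So (8) is a Lipschitz integral equation with respect to the finite measure $dr+\sum_s(\Delta\omega_s)^2\delta_s$. By Picard iteration, it has a unique solution, measurable in $\omega$, for every càdlàg path with square-summable jumps. This defines $e(\omega)$.

**Lemma 6.** *Let $\omega_0=0$ and $W=W(\omega)\le1$, and let $t\in(0,h)$ be a continuity point of $\omega$. Then*
$$T(z)=e(\omega+z1_{[t,h]})-\omega_h$$
*is Lipschitz on $\mathbb R$, and*
$$|T(0)|\le CW(W+h),\qquad\|T'-1\|_\infty\le C(W+h).$$

*Proof.* The function $U_s^\circ=\Lambda(\xi_s(x))$ solves (8) with $\omega=0$. Gronwall's inequality gives $\sup|U-U^\circ|\le CW$. Substituting this back in (8) gives $U_h-U_h^\circ=\omega_h+O(hW+W^2)$. Now expand $\Lambda^{-1}$ at $U_h^\circ$ and use $c(\xi_h(x))=c(x)+O(h)$. This proves the first bound.

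With the added jump, $X_t=X_{t-}+c(X_{t-})z$, and $X_{t-}$ does not depend on $z$. Let $\mathcal U$ be the solution map of (8) from time $t$ to time $h$. Then $|\mathcal U(u)-u|\le C(W+h)$. By Gronwall's inequality, $\mathcal U-\mathrm{id}$ has Lipschitz constant at most $C(h+W^2)$. For a.e. $z$,
$$T'(z)=\frac{c(X_h)}{c(X_t)}\ \mathcal U'(\Lambda(X_t))\ \frac{c(X_{t-})}{c(x)}.$$
Each factor is $1+O(W+h)$, uniformly in $z$. ∎

The flow is differentiated only *after* the selected jump. This is why no bound on the size of that jump is needed.

For finite measures, write $H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$, and let $T_\#\mu$ denote the image of $\mu$ under $T$.

**Lemma 7.** *Let $T$ be Lipschitz, with $|T(0)|\le\delta_0\le\eta/8$ and $\|T'-1\|_\infty\le\delta_1\le1/4$. Then*
$$H^2(T_\#m_S,m_S)\le C\int(\delta_1^2+\delta_0^2z^{-2})\,m_S(z)\,dz+\varpi(\delta_0+\delta_1),$$
*where $\varpi$ is bounded, does not depend on $S$, and satisfies $\varpi(0+)=0$.*

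*Proof.* The map $T$ is an increasing bi-Lipschitz bijection, so the left side equals
$$\int\Big(\sqrt{m_S(T(z))T'(z)}-\sqrt{m_S(z)}\Big)^2dz.$$

On $|z|\le4\delta_0$ we have $|T(z)|\le6\delta_0$. This region contributes at most $2\int_{|z|\le6\delta_0}m_S\le72\int\delta_0^2z^{-2}m_S$.

On $|z|>4\delta_0$ we have $|T(z)/z-1|\le\epsilon(z):=\delta_1+\delta_0/|z|\le1/2$. Since $|z\pi_S'|\le6\pi_S$, it follows that $\pi_S(T(z))=\pi_S(z)(1+O(\epsilon(z)))$. If also $|z|\le\eta/2$, the same holds for $g$ by (J1). The integrand is then at most $C\epsilon(z)^2m_S(z)$.

On $|z|>\eta/2$, put $G=\sqrt g\,1_{\{|z|>\eta/4\}}\in L^2$. The integrand is at most
$$C\epsilon(z)^2m_S(z)+2\big(\sqrt{T'(z)}\,G(T(z))-G(z)\big)^2.$$
The map $G\mapsto\sqrt{T'}\,G\circ T$ is an isometry of $L^2$. Approximating $G$ by continuous functions with compact support shows that the integral of the last term tends to zero as $\delta_0+\delta_1\to0$. This convergence is uniform in $T$, and uniform for $G$ in a compact subset of $L^2$. ∎

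*Proof of Theorem 1.* By (6), the laws of $e(J)$ and $J_h$ are mixtures, with the same mixing measure, of the translates by $J_h$ of $T_\#m_S$ and of $m_S$. The functional $H^2$ is jointly convex and homogeneous. Therefore
$$nH^2\big(\mathrm{Law}(e),\mathrm{Law}(J_h)\big)\le\frac1h\int_0^hE\,H^2(T_\#m_S,m_S)\,dt.\tag{9}$$

Fix $\delta\le\eta$ so small that Lemmas 6 and 7 apply on $\{W\le\delta\}$, with $\delta_1=C(W+h)$ and $\delta_0=W\delta_1$. On this event, (7) gives
$$H^2(T_\#m_S,m_S)\le C\,\Xi^4M^2\Psi(M)+Ch^2\,\Xi^2\Psi(M)+\varpi(\delta_0+\delta_1).$$
Here $M^2\Psi(M)\le CM^\kappa$ by (5). Since $M\le W\to0$ in probability, Lemma 5 shows that all three terms have expectation $o(1)$ on this event.

On $\{W>\delta\}$ we have $M>\delta/\Xi$. Bounding $H^2$ by the total masses gives
$$H^2(T_\#m_S,m_S)\le2\Psi(M)\le2\,\Xi^2\Psi(\delta).$$
The expectation of this bound on $\{W>\delta\}$ is also $o(1)$.

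Hence (9) tends to zero, uniformly in $x$ and over the stated families. The transition kernels of $P_n$ and $Q_n$ therefore have Hellinger affinity at least $1-o(1/n)$, uniformly in the starting point. Integrating out the coordinates one at a time shows that $P_n$ and $Q_n$ have affinity at least $(1-o(1/n))^n\to1$. ∎

**Remark 8.** The proof also applies to the noise $J+L^n$. Here $L^n$ is a linear drift or an independent monotone compound Poisson process, with $L_1^n$ tight and $L^n_h/q$ bounded in every $L^p$. Select only jumps of $J$, and keep $M$ and $S$ as they are. The quantity $W$ increases by at most $2|L_h^n|$, so Lemma 5 still holds.

## 5. Differentiability of the noise law

For a density $p$ and $\tau\in\mathbb R^2$, put
$$p^\tau(y)=e^{-\tau_2}p\big(e^{-\tau_2}(y-\tau_1)\big),\qquad \dot p=\partial_\tau p^\tau|_{\tau=0}=-(p',(yp)')^\top.$$
Since $Y=J_h/q$ is tight, we may fix a subsequence along which it converges in law.

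**Lemma 9.** *The variable $Y$ has a smooth density $f_n$ whose derivatives are bounded uniformly in $n$. We have $f_n\to f$ in $L^1$, and uniformly with all derivatives. The matrix $I$ is finite and positive definite. There are functions $\ell_n$ such that:*

1. *$E\ell_n(Y)=0$, $E|\ell_n(Y)|^4\le C$, and $\ell_n\sqrt{f_n}\to\ell\sqrt f$ in $L^2$.*
2. *$E[\phi_i(Y)\ell_n(Y)^\top]=E(\phi_i'(Y),\,Y\phi_i'(Y))+O(h)$, uniformly in $i$.*
3. *Uniformly for bounded $\tau$,*
$$\Big\|\sqrt n\Big(\sqrt{f_n^{\tau/\sqrt n}}-\sqrt{f_n}\Big)-\tfrac12\tau^\top\ell_n\sqrt{f_n}\Big\|_{L^2}\to0.$$

*Proof.* The large jumps may have a rough density, so we separate them. Let $\chi=\chi_0^4$, where $0\le\chi_0\le1$ is smooth, equals 1 on $[-\eta/2,\eta/2]$, and has support in $(-\eta,\eta)$. Write $J=J^0+J^1$ with independent summands, where $J^1$ is compound Poisson with Lévy density $(1-\chi)g$, of mass $\lambda$. The moment bounds of Lemma 5 hold for $J^0$, with the same proof.

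*Smoothness.* For $|s|\ge1$, the characteristic functions of $J_h/q$ and $J^0_h/q$ at $s$ are bounded in modulus by
$$\exp\{-\tfrac14h(s/q)^2V(q/|s|)\}\le\exp(-|s|^\kappa/C).$$
So their densities $f_n$ and $p_n$ are smooth. Both converge to $f$, uniformly with all derivatives and in $L^1$. Also $f_n=e^{-\lambda h}p_n+r_n$, where $r_n\ge0$ has mass $O(h)$.

*A fourth moment.* In this paragraph, $S,M,W$ refer to $J^0$. Put $m=\chi g\pi_S$. By (J1),
$$|m'|\le C\chi^{3/4}g\pi_S/|z|.$$
By (7), both $m'$ and $m/|z|$ are integrable, and their integrals have finite expectation. Hence $m(0\pm)=0$, and $m$ is absolutely continuous on $\mathbb R$.

By (6), the density of $J_h^0$ is $p(y)=hE\,m(y-J_h^0)$, and $p'(y)=hE\,m'(y-J^0_h)$ a.e. Hölder's inequality gives
$$\frac{|p'(y)|^4}{p(y)^3}\le hE\,\frac{|m'|^4}{m^3}(y-J_h^0),\qquad\text{where}\quad\frac{|m'|^4}{m^3}\le Cz^{-4}g\pi_S.$$
Using (7) and Lemma 5, we obtain
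$$\int(1+y^4)\frac{|p_n'|^4}{p_n^3}=\int(q^4+y^4)\frac{|p'|^4}{p^3}\le C\,E\Big[\Big(1+\frac{q^4+W^4}{M^4}\Big)h\Psi(M)\Big]\le C.$$
Thus
$$\int|\dot p_n|^4/p_n^3\le C.\tag{10}$$

By Fatou's lemma, $\int|\ell|^4f\le C$. If $\tau^\top I\tau=0$, then $(\tau_1+\tau_2y)f(y)$ is constant. This forces $\tau=0$, because $f$ is a probability density.

*Assertions 1 and 2.* Define $\ell_n=\dot p_n/f_n$, with $0/0=0$. The fourth moment bound follows from (10). Integration by parts gives $E\ell_n(Y)=0$ and
$$E[\phi_i(Y)\ell_n(Y)^\top]=\int(\phi_i',\,y\phi_i')\,p_n.$$
Assertion 2 now follows from (4) and $\|f_n-p_n\|_1=O(h)$.

On a compact set $\mathcal K\subset\{f>0\}$, we have $\ell_n\sqrt{f_n}\to\ell\sqrt f$ uniformly. On its complement,
$$\int_{\mathcal K^c}|\ell_n|^2f_n\le C\Big(\int_{\mathcal K^c}f_n\Big)^{1/2}.\tag{11}$$
The limit of the right side is arbitrarily small for suitable $\mathcal K$. This proves assertion 1.

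*Assertion 3.* On $\mathcal K$, the function inside the norm tends to zero uniformly, by Taylor's formula. On $\mathcal K^c$, use (11) and
$$n\Big(\sqrt{f_n^{\tau/\sqrt n}}-\sqrt{f_n}\Big)^2\le n\Big(\sqrt{p_n^{\tau/\sqrt n}}-\sqrt{p_n}\Big)^2+n\big|r_n^{\tau/\sqrt n}-r_n\big|.$$
For the first term, integrate the derivative along the segment from $0$ to $\tau/\sqrt n$. By Cauchy–Schwarz and (10), its integral over $\mathcal K^c$ is at most
$$C\sup_{0\le s\le1}\Big(\int_{\mathcal K^c}p_n^{s\tau/\sqrt n}\Big)^{1/2}\longrightarrow C\Big(\int_{\mathcal K^c}f\Big)^{1/2}.$$

For the second term, let $\zeta$ be independent of $J^0$, with density $(1-\chi)g/\lambda$. Up to mass $O(h^2)$, the function $r_n$ is $\lambda he^{-\lambda h}$ times the density of $(\zeta+J_h^0)/q$. Translations and dilations act continuously on $L^1$. So the laws of
$$\zeta+J_h^0\qquad\text{and}\qquad q\tau_1/\sqrt n+e^{\tau_2/\sqrt n}(\zeta+J_h^0)$$
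both converge in total variation to that of $\zeta$. Hence $\|r_n^{\tau/\sqrt n}-r_n\|_1=o(h)$, which completes the proof. ∎

## 6. Proofs of Theorem 2 and Corollary 4

Write $c_0=c(\cdot,\gamma_0)$, and put
$$\mu(x,\theta)=\frac{\xi_h(x,\alpha)-\xi_h(x,\alpha_0)}{q\,c_0(x)},\qquad s(x,\theta)=\frac{c(x,\gamma)}{c_0(x)}.$$
Since $\partial_\alpha\xi_h=h\,\partial_\alpha a+O(h^2)$,
$$\mu(x,\theta)=\frac hq\Big\{\frac{a(x,\alpha)-a(x,\alpha_0)}{c_0(x)}+O(h|\alpha-\alpha_0|)\Big\}.\tag{12}$$

**The expansion.** Let $Q_n$ and $Q_n'$ be the schemes corresponding to $P_n^{0,0}$ and $P_n^{u_n,v_n}$. Under $Q_n$, the variable $Y_j$ has density $f_n$ and is independent of $x_0,\dots,x_{j-1}$.

Under $Q_n'$, its conditional density is $f_n^{\tau_j/\sqrt n}$. With $\mu$ and $s$ evaluated at $(x_{j-1},\theta_0+R_nu_n)$,
$$\tau_{j,2}=\sqrt n\log s+v_{n,2},\qquad\tau_{j,1}=\sqrt n\,\mu+v_{n,1}e^{\tau_{j,2}/\sqrt n}.$$
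By (12), $\tau_j=B(x_{j-1})u+v+o(1)$ uniformly.

Put $\zeta_j=(f_n^{\tau_j/\sqrt n}/f_n)^{1/2}(Y_j)-1$, and let $E_{j-1}$ be conditional expectation under $Q_n$. Lemma 9 gives, uniformly in $j$,
$$E_{j-1}\Big(\zeta_j-\frac{\tau_j^\top\ell_n(Y_j)}{2\sqrt n}\Big)^2=o(1/n),$$
$$E_{j-1}\zeta_j=-\tfrac12H^2\big(f_n^{\tau_j/\sqrt n},f_n\big)=-\frac{\tau_j^\top I\tau_j}{8n}+o(1/n).$$
Let $\mathcal I_n=n^{-1}\sum_j\tau_j^\top I\tau_j$. Orthogonality of martingale differences and the fourth moment bound give
$$2\sum\zeta_j=n^{-1/2}\sum\tau_j^\top\ell_n(Y_j)-\tfrac14\mathcal I_n+o_P(1),$$
$$\sum\zeta_j^2=\tfrac14\mathcal I_n+o_P(1),\qquad\max_j|\zeta_j|=o_P(1).$$
Expanding $\log(dQ_n'/dQ_n)=2\sum\log(1+\zeta_j)$ yields the claimed formula for the schemes, with a Riemann sum in place of the integral.

By Theorem 1 and Remark 8, both schemes are within $o(1)$ of the true laws in total variation. The two likelihood ratios therefore differ by $o_P(1)$. The logarithm of the scheme's ratio is tight, so the logarithms also differ by $o_P(1)$. Under the true law, the Riemann sum converges pathwise to the integral.

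**Stable convergence.** Realise the scheme (2), denoted $\bar x_j$, with the same $J$ as $X$. Its rescaled residuals are $\bar Y_j=(J_{jh}-J_{(j-1)h})/q$.

Since $\xi_h(x)=x+ha(x)+O(h^2)$, the usual convergence proof for the Euler scheme applies: remove the very large jumps and use Gronwall's inequality in $L^2$. It gives $\max_j|\bar x_j-X_{jh}|\to0$ in probability.

The variables $\sqrt n(|J_h|\wedge1)$ are bounded in $L^2$. They tend to zero in probability, because $\sqrt nJ_h=\varepsilon_nY$. So they tend to zero in $L^{4/3}$. For fixed $w\in\mathbb R^2$ and $r\in\mathbb R$, Hölder's inequality gives
$$nE\big|(e^{iw^\top\ell_n(Y)/\sqrt n}-1)(e^{irJ_h}-1)\big|\le C\,\|\ell_n(Y)\|_4\,\big\|\sqrt n(|J_h|\wedge1)\big\|_{4/3}\to0.$$

Put $Z_t^n=n^{-1/2}\sum_{j\le nt}\ell_n(\bar Y_j)$. By this bound and Lemma 9, the finite-dimensional laws of $(Z^n,J)$ converge to those of $(Z^\infty,J)$, where $Z^\infty$ is a Brownian motion with covariance $I$, independent of $J$. This convergence is therefore $\sigma(J)$-stable.

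Let $\tau(x)=B(x)u+v$. In $n^{-1/2}\sum\tau(\bar x_{j-1})^\top\ell_n(\bar Y_j)$, replace $\bar x_{j-1}$ by $X_{\lfloor k(j-1)h\rfloor/k}$. By the martingale isometry, the $L^2$ error vanishes as $n\to\infty$ and then $k\to\infty$. Hence the sum converges stably to $\int_0^1\tau(X_t)^\top dZ^\infty_t$.

In particular, it converges jointly with any finite set of values $\bar x_{\lfloor nt_i\rfloor}$. Theorem 1 transfers this joint convergence to the true observations. This gives $\sigma(X)$-stable convergence and proves Theorem 2. ∎

**Proof of Corollary 4.** Theorem 1 is uniform for $\beta$ in compact subsets of $(0,2)$. The rescaled innovation $e^{\sigma_n}J_h^{\beta_n}/q$ has the law of $e^{\sigma_n}n^{1/\beta_0-1/\beta_n}J_1^{\beta_n}$.

The symmetric stable family is differentiable in quadratic mean in location, log-scale and index. Its information is nonsingular, and its scores grow at most logarithmically; see [11] and [4]. These facts replace assertions 1 and 3 of Lemma 9. The preceding proof then applies with $\tau_j\in\mathbb R^3$. ∎

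## 7. Proof of Theorem 3

By Theorem 1, an $O_P$ or $o_P$ statement about the observations holds under $P_n$ if and only if it holds under $Q_n$. We prove martingale bounds under $Q_n$ and pathwise statements under the true law.

### The pilot

**Lemma 10.** $R_n^{-1}(\tilde\theta-\theta_0)=O_P(\sqrt{\log n})$.

*Proof.* Let $\Phi_n$ and $\Phi$ be the distribution functions of $f_n$ and $f$. The inequality $e_j(\theta)\le qy$ is equivalent to
$$Y_j\le z_j(\theta,y):=\mu(x_{j-1},\theta)+s(x_{j-1},\theta)\,y.$$
We first show that
$$\sup_{\theta,y,k}\Big|\frac1n\sum_{j\le k}\big(1\{Y_j\le z_j(\theta,y)\}-\Phi_n(z_j(\theta,y))\big)\Big|=O_P\Big(\sqrt{\frac{\log n}n}\Big).\tag{13}$$

For $|y|>C/q$ with $C$ large, all thresholds satisfy $|z_j|>1/q$. Since $P(|Y|>1/q)=O(h)$, this range contributes $O_P(1/n)$.

For $|y|\le C/q$, the thresholds are Lipschitz in $(\theta,y)$ with constant at most $n^C$. So a grid of polynomial size approximates all of them within $1/n$. Apply Azuma's inequality to the grid thresholds shifted by $\pm1/n$, and take a union bound. Monotonicity of the indicators and boundedness of $f_n$ then give (13).

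Let $\bar D_n$ be $D_n$ with each indicator replaced by $\Phi_n(z_j)$. Then $\bar D_n(\theta_0)=0$, so (13) gives $\bar D_n(\tilde\theta)=O_P(\sqrt{\log n/n})$. Put
$$d_n(\theta)=(h/q)|\alpha-\alpha_0|+|\gamma-\gamma_0|,$$
so that $\sqrt n\,d_n(\theta)\asymp|R_n^{-1}(\theta-\theta_0)|$. It suffices to prove that, for almost every path,
$$\liminf_n\ \inf_{\theta\ne\theta_0}\frac{\bar D_n(\theta)}{1\wedge d_n(\theta)}>0.\tag{14}$$

Suppose instead that the ratio tends to zero along some sequence $\theta_n$. Put $\rho_n=(h/q)|\alpha_n-\alpha_0|$. By compactness and (12), we may assume that
$$\gamma_n\to\gamma_*,\qquad\rho_n\to\rho\in[0,\infty],\qquad\mu(x,\theta_n)=\rho_n\{A(x)/c_0(x)+o(1)\},$$
uniformly in $x$, where $A$ is a positive multiple of a function in (I2). Write $c_*=c(\cdot,\gamma_*)$ and
$$G_n(t,y)=\Phi_n\big(z_{\lfloor nt\rfloor+1}(\theta_n,y)\big).$$
For all $t$ and $y$,
$$\Big|\int_0^tG_n(r,y)\,dr-t\int_0^1G_n(r,y)\,dr\Big|\le\bar D_n(\theta_n).\tag{15}$$
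In the symmetric model we also have
$$\Big|\int_0^t\big(G_n(r,0)-\tfrac12\big)\,dr\Big|\le\bar D_n(\theta_n).\tag{16}$$
In that model $f(0)>0$, because $f$ has a nonnegative characteristic function.

There are three cases. In each, functions of $x$ are evaluated at $X_t$. By right-continuity, an identity that holds for a.e. $t$ holds on all of $[0,1)$.

*Case 1: $\rho=\infty$.* In the general model, (I2) lets us choose $y$ such that $A/c_*+y$ is positive on one time interval and negative on another. Then $G_n(t,\rho_ny)$ tends a.e. to 1 on the first interval and to 0 on the second. This contradicts (15).

In the symmetric model, $A$ has a constant nonzero sign on some interval. There $G_n(t,0)$ tends to 0 or to 1, contradicting (16).

*Case 2: $d_n(\theta_n)$ has a finite positive limit.* By (15), $\Phi((\rho A+yc_*)/c_0)$ is independent of $t$ for every $y$. Distinct increasing affine images of a nondegenerate law are distinct. So $c_*/c_0$ and $\rho A/c_0$ are constant.

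By (I1), $\gamma_*=\gamma_0$, and hence $\rho>0$. Thus $A/c_0$ is constant. In the symmetric model, (16) and $f(0)>0$ force this constant to be zero. In both models, (I2) is contradicted.

*Case 3: $d_n=d_n(\theta_n)\to0$.* We may assume that $\rho_n/d_n\to\varrho$ and $(\gamma_n-\gamma_0)/d_n\to w$, with $\varrho+|w|=1$. For fixed $y$,
$$\frac{G_n(t,y)-\Phi_n(y)}{d_n}\longrightarrow f(y)\Big(\varrho\frac A{c_0}+y\,w^\top\partial_\gamma\log c(\cdot,\gamma_0)\Big),$$
boundedly and for a.e. $t$. By (15), the limit is constant in $t$.

Using two values of $y$ with $f(y)>0$, we see that $\varrho A/c_0$ and $w^\top\partial_\gamma\log c(\cdot,\gamma_0)$ are both constant. By (I1), $w=0$. Hence $\varrho=1$ and $A/c_0$ is constant. In the symmetric model, (16) forces this constant to be zero. Again (I2) is contradicted.

This proves (14), and the lemma. ∎

### The second step

Call a quantity *moderate* if it is $O_P((\log n)^C)$ for some $C$. Call it *negligible* if it is $O_P(n^{-\delta})$ for some $\delta>0$. We write $\approx$ for equality up to a negligible term. The product of a moderate and a negligible quantity is negligible.

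By Lemmas 5 and 10, $\tilde u=R_n^{-1}(\tilde\theta-\theta_0)$ is moderate, and $\tilde\theta\approx\theta_0$. We have $e_j(\theta)/q=(Y_j-\mu(x_{j-1},\theta))/s(x_{j-1},\theta)$. So (12) gives vectors $t_j\in\mathbb R^2$ with
$$e_j(\tilde\theta)/q=Y_j-n^{-1/2}(1,Y_j)\,t_j,\qquad\max_j|t_j-B(x_{j-1})\tilde u|\approx0.\tag{17}$$

**Reduction to $\hat q=q$.** Under $Q_n$, the $Y_j$ are i.i.d. and tight, with uniformly bounded density. By (17), $\hat q/q\in[1/C,C]$ with probability tending to one. On this event, $\hat q$ is one of a fixed finite number of deterministic values $2^{\lfloor\log_2q\rfloor+i}$. Each of these is an admissible choice of $q$.

We will prove
$$R_n^{-1}(\hat\theta-\theta_0)=\Gamma^{-1}\Delta_n+o_P(1),\qquad R_n\hat R^{-1}\hat\Gamma\hat R^{-1}R_n=\Gamma+o_P(1),\tag{18}$$
where
$$\Delta_n=n^{-1/2}\sum_jB_j^{\circ\top}\ell_n(Y_j),\qquad B_j^\circ=B(x_{j-1})-\frac\Pi n\sum_iB(x_{i-1}).$$

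Multiplying $q$ by $s$ changes $(R_n,\Delta_n,\Gamma)$ into $(DR_n,D\Delta_n,D\Gamma D)$, where $D=\operatorname{diag}(s\,\mathrm{Id}_\alpha,\mathrm{Id}_\gamma)$. This leaves (18) invariant. Pass to a subsequence on which the finitely many possible ratios $\hat q/q$ converge. It then suffices to prove (18) for the estimator computed with $\hat q=q$.

**Residual moments recover the score.** By (4), (17) and Taylor's formula,
$$\phi(\hat Y_j)=\phi(Y_j)-n^{-1/2}\phi^\sharp(Y_j)\,t_j+n^{-1}\mathrm{rem}_j,\tag{19}$$
where $\max_j|\mathrm{rem}_j|$ is moderate. Similarly, $\max_j|\phi^\sharp(\hat Y_j)-\phi^\sharp(Y_j)|\approx0$.

Put $\bar\phi=\phi-E\phi(Y)$ and
$$\Sigma=E\bar\phi(Y)\bar\phi(Y)^\top,\qquad G=E\bar\phi(Y)\ell_n(Y)^\top,\qquad\Omega=(\Sigma+N^{-1}\mathrm{Id})^{-1}G.$$
Chebyshev's inequality and Lemma 9(2) give $\hat\Sigma\approx\Sigma$ and $\hat G\approx E\phi^\sharp(Y)\approx G$. Both regularised inverses have norm at most $N$. Hence $\Omega$ is moderate and $\hat\Omega\approx\Omega$.

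The matrix $\Omega$ minimises
$$E|\ell_n(Y)-\Omega^\top\bar\phi(Y)|^2+N^{-1}\operatorname{tr}(\Omega^\top\Omega).$$
We claim that the minimum tends to zero. The span of the $\phi_i$ is dense in $C_0(\mathbb R)$, and hence in $L^2(f)$. Given $\epsilon>0$, choose a fixed finite combination $\varphi$ with $\int|\ell-\varphi|^2f<\epsilon$. By Lemma 9(1), eventually $E|\ell_n(Y)-\varphi(Y)|^2<\epsilon$. Centring $\varphi$ cannot increase this error, since $\ell_n(Y)$ is centred. The penalty for this fixed combination tends to zero, which proves the claim.

Consequently, with $\psi_n=\Omega^\top\bar\phi$,
$$E|\psi_n(Y)-\ell_n(Y)|^2\to0,\qquad\hat I\approx E\psi_n(Y)\ell_n(Y)^\top\to I.\tag{20}$$
Convergence of Riemann sums now gives $\hat\Gamma\to\Gamma$ in probability.

**The pilot error cancels.** We use three exact identities:
$$\sum_j\hat B_j^\top\Pi=0,\qquad\hat I\,\Pi=\Pi\hat I,\qquad\hat\Omega^\top E\phi(Y)=\Pi\,\hat\Omega^\top E\phi(Y).\tag{21}$$
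The first holds by construction. The other two are trivial in the general model. In the symmetric model, symmetrisation makes the first column of $\hat\Omega$ involve only odd $\phi_i$, and the second only even $\phi_i$. So $\hat I$ is diagonal, and the first coordinate of $\hat\Omega^\top E\phi(Y)$ vanishes.

By (21), we may replace $\phi$ by $\bar\phi$ in $\hat\Delta$. Then (17) and (19) give
$$\hat\Delta\approx\frac1{\sqrt n}\sum_j\hat B_j^\top\hat\Omega^\top\bar\phi(Y_j)-\frac1n\sum_j\hat B_j^\top\hat\Omega^\top\phi^\sharp(Y_j)B(x_{j-1})\,\tilde u.\tag{22}$$

Consider the first term. Let $w(x,\theta)$ be the constant 1, or an entry of $B$ or of $\partial_\theta B$. Azuma's inequality on a grid of mesh $1/n$ in $\Theta$ gives
$$\max_{i\le N}\sup_\theta\Big|n^{-1/2}\sum_jw(x_{j-1},\theta)\bar\phi_i(Y_j)\Big|=O_P(\sqrt{\log n}).$$
So we may replace $\hat\Omega$ by $\Omega$ at negligible cost. Integrating $\partial_\theta B$ along the segment from $\theta_0$ to $\tilde\theta$ shows that we may also replace $\hat B_j$ by $B_j^\circ$.

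The first term thus becomes $n^{-1/2}\sum B_j^{\circ\top}\psi_n(Y_j)$. This equals $\Delta_n+o_P(1)$, by (20) and the martingale isometry applied separately with the weights $B(x_{j-1})$ and 1.

In the second term of (22), make the same two replacements. Next replace $\phi^\sharp(Y_j)$ by its mean. Once the sample mean in $B_j^\circ$ is factored out, the error consists of averages of martingale differences and is negligible. Since $\Omega^\top E\phi^\sharp(Y)\approx\hat I$, the quantity subtracted in (22) is
$$\approx\frac1n\sum_j\hat B_j^\top\hat I\,B(x_{j-1},\tilde\theta)\,\tilde u=\hat\Gamma\tilde u,$$
where the equality follows from (21).

Therefore $\hat\Delta=\Delta_n-\hat\Gamma\tilde u+o_P(1)$, and
$$R_n^{-1}(\hat\theta-\theta_0)=\tilde u+\hat\Gamma^{-1}\hat\Delta=\Gamma^{-1}\Delta_n+o_P(1).$$
This proves (18).

### Conclusion of the proof

**(a)** By Theorem 2 and the Cramér–Wold device, $\Delta_n$ converges stably to $\Gamma^{1/2}Z$. Both assertions follow from (18). The limit $\chi^2_d$ does not depend on the subsequence, so it holds along the full sequence.

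**(b)** For $v=\Pi v$, put $v^*=v+\Pi\int_0^1B_tu\,dt$. Then $B_tu+v=B_t^*u+v^*$. Since $\int_0^1B_t^{*\top}I\,\Pi\,dt=0$, the quadratic form in Theorem 2 equals
$$u^\top\Gamma u+v^{*\top}Iv^*.$$
So the family indexed by $(u,v)$ is LAMN with nonsingular information, and the $u$-block of the inverse information is $\Gamma^{-1}$.

The local asymptotic minimax theorem for LAMN families [16, §6.6] applies to losses with convex symmetric sublevel sets. It bounds the local minimax risk from below by the expected loss of a centred mixed normal vector whose conditional covariance is the inverse information. This is the inequality in (b).

For attainment, let $(u_n,v_n)\to(u,v)$ and apply Le Cam's third lemma. Under $P_n^{u_n,v_n}$, the limiting law of $\Gamma$ is unchanged, and the conditional limit law of $\Delta_n$ is $N(\Gamma u,\Gamma)$. By (18) and contiguity,
$$R_n^{-1}(\hat\theta-\theta_0)-u_n\Rightarrow\Gamma^{-1/2}Z.$$
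This holds for every convergent sequence $(u_n,v_n)$, so the risk of $\hat\theta$ converges uniformly on bounded sets.

**(c)** Rescaling preserves $\mathcal J$ and symmetry, so only the drift $v_1\varepsilon_nt$ with $v_1\neq0$ needs attention. Replace it by an independent compound Poisson process $L^n$ with rate $k_n\ge n$. Take its jumps to be $v_1\varepsilon_nU/k_n$, where $U$ is uniform on $[1/2,3/2]$.

For small $r$, adding $L^n$ leaves $V(r)$ and $b(r)$ unchanged and adds a constant to $\bar\nu(r)$. It also leaves $g$ unchanged near zero. Hence $J+L^n\in\mathcal J$.

For fixed $n$, $L_h^n\to v_1\varepsilon_nh$ in probability as $k_n\to\infty$. Since $J_h$ has a density, we can choose $k_n$ so large that the laws of $J_h+L_h^n$ and $J_h+v_1\varepsilon_nh$ are within $n^{-2}$ in total variation. The two schemes are then within $1/n$. By Remark 8, the laws of the observations differ by $o(1)$, uniformly for bounded $(u,v)$. ∎
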